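\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Div}{\operatorname{div}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The local mean-field limit for hybrid models]{The local mean-field limit for planar hybrid models of collective motions with chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ inertial cells in the plane which align their velocities and climb the gradient of a chemical that they secrete, and we let their radius $\e$ tend to zero as $N\to\infty$. The interaction then has a memory and the singularity of the attractive Coulomb force. Under the condition $\log(1/\e)=o(\log^2N)$, which allows every negative power of $N$, we derive the pressureless Euler system and the Vlasov equation with local chemotaxis. The Euler limit follows from a stability estimate valid for every configuration of cells. It also gives the mean-field limit to the attractive Euler--Poisson system, with softening lengths far below the distance between particles. The modulated energy is not coercive in this setting. We restore coercivity by bounding the Coulomb energy of an arbitrary measure, relative to a bounded density, by their Wasserstein distance.
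\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cells coordinate their motion through direct interactions, such as the alignment of velocities modelled by Cucker and Smale \cite{CS}, and through chemicals which they release and sense. Hybrid models treat the cells as particles and the chemical as a continuum. Such a model was built for the zebrafish lateral line in \cite{DNP}, and a planar version with a fixed number of cells was analysed in \cite{DMMNV}.

Natalini and Paul \cite{NP} proved the kinetic and hydrodynamic mean-field limits for these models when each cell secretes with a fixed smooth profile $\chi$. In their limit equations the source of the chemical is $\chi*\rho$, where $\rho$ is the cell density, and their constants depend on $\operatorname{Lip}(\nabla\chi)$. With a fixed profile, however, a cell overlaps a positive fraction of the population. Continuum models of chemotaxis, such as the vasculogenesis model \cite{Ga}, have the local source $\rho$. To reach this source with cells that do not overlap, the radius must be at most of the order of the spacing $N^{-1/2}$. The present paper treats this singular limit.

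We study the following system for $z_i=(x_i,v_i)\in\R^2\times\R^2$, $1\le i\le N$:
$$
(P)\quad\left\{
\begin{array}{l}
\dot x_i=v_i,\qquad
\dot v_i=\frac1N\sum_{j}\gamma(z_i-z_j)+F(z_i)+\eta\nabla\varphi^t(x_i),\\[1ex]
\tau\partial_t\varphi=\Delta\varphi-\kappa\varphi+\frac1N\sum_j\chi_\e(x-x_j).
\end{array}\right.
$$
Here $\eta>0$, $\kappa\ge0$, and the unit of length makes the diffusivity one. The case $\tau=1$ is the model of \cite{NP}. It comes with an initial datum $\varphi^{in}$, whose gradient we take bounded and Lipschitz. The case $\tau=0$ is the quasi-static model. The external force $F$ is Lipschitz, and
\begin{equation}\label{gam}
|\gamma(x,v)-\gamma(x',v')|\le L|v-v'|+L(1+|v|)|x-x'|.
\end{equation}
This covers friction and Cucker--Smale alignment with a bounded Lipschitz weight. Finally,
$$
\chi_\e=\zeta_\e*\zeta_\e,\qquad \zeta_\e=\e^{-2}\zeta(\cdot/\e),\qquad 0<\e\le1,
$$
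where $\zeta$ is a smooth even probability density supported in the unit disc. This form arises when a cell secretes and senses with the same profile. For fixed $\e$ the chemotactic force is a bounded Lipschitz functional of the past positions, so $(P)$ has a unique global solution.

The two limit systems are the Euler system
$$
(E)\quad\left\{
\begin{array}{l}
\partial_t\rho+\Div(\rho u)=0,\\[.5ex]
\partial_tu+u\cdot\nabla u=\int\gamma(x-y,u(x)-u(y))\rho(y)dy+F(x,u)+\eta\nabla\psi,\\[.5ex]
\tau\partial_t\psi=\Delta\psi-\kappa\psi+\rho,
\end{array}\right.
$$
and the Vlasov system
$$
(V)\quad\left\{
\begin{array}{l}
\partial_tf+v\cdot\nabla_xf+\Div_v\big((\gamma*f+F+\eta\nabla\psi)f\big)=0,\\[.5ex]
\partial_t\psi=\Delta\psi-\kappa\psi+\rho,\qquad \rho=\int f\,dv,
\end{array}\right.
$$
with $\psi^0=\varphi^{in}$ in the parabolic case. For $\tau=\kappa=0$ and $\gamma=F=0$, $(P)$ is the softened gravitational $N$-body problem in the plane, and $(E)$ is the attractive Euler--Poisson system.

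\medskip
The closest earlier results are the following.

In the monokinetic regime, Duerinckx and Serfaty \cite[Appendix]{Se} derived the \emph{repulsive} Euler--Poisson system without cutoff, by the modulated energy method. Carrillo and Choi \cite{CC} included alignment and damping, for forces that are either regular, or singular and repulsive. For an attractive force the potential part of the modulated energy has the wrong sign. Nor can one expect the particles to stay apart: without thermal motion, neighbours fall onto each other in a time of order one.

In the kinetic regime, singular forces were treated by comparison of trajectories in \cite{HJ,LP,Gr}, and Feistl-Held and Pickl \cite{FP} reached the cutoff $N^{-2}$ in the plane. Duerinckx and Jabin \cite{DJ} recently removed the cutoff in the plane, for both signs and without a rate, by the duality method of \cite{BDJ}; see \cite{NN} for a variant with vanishing noise. That method needs a smooth phase-space density, which excludes monokinetic data. It also needs a Liouville equation, which $(P)$ lacks when $\tau=1$.

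For particles without inertia, attractive singular forces are treated in \cite{BJW,NS}. Memory is treated in \cite{FT} for Brownian point cells of small sensitivity, and in \cite{LM} for regularized kernels.

\medskip
We derive $(E)$ and $(V)$ from $(P)$ when $\log(1/\e)=o(\log^2N)$. To our knowledge, this is the first derivation of local parabolic chemotaxis from deterministic inertial cells. It also appears to be the first mean-field limit for attractive Coulomb dynamics with general monokinetic data and a softening length below the particle spacing.

The main idea is a balance specific to the plane. Gathering a mass $m$ from a bounded density into a small disc costs at least a multiple of $m^2$ in squared Wasserstein distance. It releases an energy of order at most $m^2$ per dyadic scale. So the energy released by all possible collapses is at most $\log(1/\e)$ times the squared distance. For a second-order system this gives a growth rate $\sqrt{\log(1/\e)}$, a gain of a square root already used in \cite{LP}. The memory is handled by an exact energy identity in which it is dissipative.

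We do not treat dimension three or radius zero, and we do not know whether our condition on $\e$ is optimal.

\section{The main results}

We write $W_2$ for the quadratic Wasserstein distance, and
$$
\Lambda=1+\log(1/\e),\qquad f_N^t=\frac1N\sum_i\delta_{z_i(t)},\qquad \mu^t=\frac1N\sum_i\delta_{x_i(t)}.
$$
A solution of $(E)$ on $[0,T]$ is \emph{regular} if $u\in C^1([0,T]\times\R^2)$, $u$ and $\nabla u$ are bounded, and $\rho^t$ is the image, under the flow $Y^t$ of $u$, of a bounded compactly supported probability density $\rho^{in}$.

A solution of $(V)$ on $[0,T]$ is \emph{regular} if $\nabla\psi$ is continuous, bounded and uniformly Lipschitz in $x$, and $f^t$ is the image, under the characteristic flow, of a bounded compactly supported probability density $f^{in}$. This flow is bi-Lipschitz on bounded sets, so $f$ is bounded with bounded support.

In both cases $\rho$ is bounded. These are the usual classes of classical solutions, and we take the limit solution as given. Constants $C$ depend on it, on $T$ and on the coefficients. They never depend on $N$, $\e$ or the configuration of the cells.

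\begin{Thm}[Hydrodynamic limit]\label{thE}
Let $\tau\in\{0,1\}$ and let $(\rho,u,\psi)$ be a regular solution of $(E)$ on $[0,T]$. For any $N$, any $\e\in(0,1]$ and any solution of $(P)$, set
$$
d_N(t)^2=W_2(\mu^t,\rho^t)^2+\frac1N\sum_i|v_i(t)-u^t(x_i(t))|^2 .
$$
Then, for all $t\in[0,T]$,
\begin{equation}\label{main}
d_N(t)+\|\nabla\varphi^t-\nabla\psi^t\|_{L^2}\le C\Lambda\,e^{Ct\sqrt\Lambda}\,\big(d_N(0)+\e\big).
\end{equation}
\end{Thm}

No separation between the cells is assumed, at any time.

\begin{Cor}\label{corE}
Let the $x_i(0)$ be independent with law $\rho^{in}$, and let $v_i(0)=u^0(x_i(0))$. Then
$$
\mathbf E\sup_{t\le T}\Big[W_2\big(f_N^t,\rho^t(x)\delta(v-u^t(x))\big)^2+\|\nabla\varphi^t-\nabla\psi^t\|_{L^2}^2\Big]\le e^{C\sqrt\Lambda}\big(N^{-1/2}+\e^2\big).
$$
The Wasserstein bound also holds with $f_N^t$ replaced by the first marginal of the law of the cells. The right-hand side tends to zero if $\e\to0$ and $\Lambda=o(\log^2N)$.
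\end{Cor}

\begin{Thm}[Kinetic limit]\label{thV}
Let $\tau=1$ and let $(f,\psi)$ be a regular solution of $(V)$ on $[0,T]$. Assume that $\e=\e_N\le N^{-1/2}$ and $\Lambda=o(\log^2N)$. Let the $z_i(0)$ be independent with law $f^{in}$, and let $\bar z_i$ be the characteristic of $(V)$ issued from $z_i(0)$. Then for each $a\in(0,\frac1{100}]$ and all large $N$, with probability at least $1-CN^{-a}$,
\begin{equation}\label{kin}
\max_i\sup_{t\le T}|z_i(t)-\bar z_i(t)|\le N^{-\frac12+10a}.
\end{equation}
Moreover, $\sup_{t\le T}W_2(f^t_N,f^t)$ and $\|\nabla\varphi-\nabla\psi\|_{L^2([0,T]\times\R^2)}$ tend to zero in probability.
\end{Thm}

The proofs use the following notation. Let $G_\sigma$ be the heat kernel. For a family of measures $m^t$, set
$$
\cS[m]^t=\int_0^te^{-\kappa\sigma}G_\sigma*m^{t-\sigma}d\sigma\quad(\tau=1),\qquad
\cS[m]^t=(\kappa-\Delta)^{-1}m^t\quad(\tau=0),
$$
with the logarithmic kernel if $\tau=\kappa=0$. Put
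$$
g=\zeta_\e*(\mu-\rho),\qquad h=\cS[g],\qquad \|h\|_*^2=\|\nabla h\|_{L^2}^2+\kappa\|h\|_{L^2}^2 .
$$
Then
\begin{equation}\label{split}
\varphi-\psi=\zeta_\e*h+\cS[\chi_\e*\rho-\rho].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thE}]
Let $w_i=v_i-u(x_i)$, $\cK=\frac1N\sum_i|w_i|^2$ and $W=W_2(\mu^t,\rho^t)$.

\smallskip
Step 1 \emph{[modulated energy, Section \ref{secE}]}. Define
\begin{equation}\label{defE}
\cE=\tfrac12\cK+\tfrac\eta2\|h\|_*^2-\eta\langle h,g\rangle .
\end{equation}
Proposition \ref{energy} gives $\dot\cE\le C(\cK+\|h\|_*^2+W^2+\e^2\Lambda^2)$.

\smallskip
Step 2 \emph{[the negative term, Section \ref{prel}]}. By Proposition \ref{coul},
$$
|\langle h,g\rangle|\le\tfrac14\|h\|_*^2+\|g\|_{\dot H^{-1}}^2\le\tfrac14\|h\|_*^2+C_0(\Lambda W^2+\e^2).
$$

\smallskip
Step 3 \emph{[transport]}. Write $\rho^{in}=\sum_i\pi_i$, where $\pi_i$ has mass $1/N$ and is sent to $x_i(0)$ by an optimal plan. Set
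$$
Q(t)=\sum_i\int|x_i(t)-Y^t(y)|^2\pi_i(dy).
$$
Then $W^2\le Q$, with equality at $t=0$. Since $\dot x_i=u(x_i)+w_i$ and $u$ is Lipschitz, $\dot Q\le CQ+2\sqrt{Q\cK}$.

\smallskip
Step 4 \emph{[conclusion]}. Let $\cH=\cE+(\eta C_0+1)(\Lambda Q+\e^2\Lambda^2)$. By Step 2,
$$
\cH\ge\tfrac12\cK+\tfrac\eta4\|h\|_*^2+\Lambda Q+\e^2\Lambda^2 .
$$
Steps 1 and 3 therefore give
$$
\dot\cH\le C\cH+C\sqrt\Lambda\,\sqrt{\Lambda Q}\,\sqrt\cK\le C\sqrt\Lambda\,\cH .
$$
If $\tau=1$ then $h^0=0$, and if $\tau=0$ then $\langle h,g\rangle=\|h\|_*^2$. In both cases $\cE(0)\le\frac12\cK(0)$, so $\cH(0)\le C\Lambda^2(d_N(0)+\e)^2$. Gr\"onwall's lemma bounds $d_N(t)$ and $\|\nabla h\|_{L^2}$ as required. The bound on $\nabla\varphi-\nabla\psi$ follows from \eqref{split} and Lemma \ref{moll}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
For $N$ independent samples of a compactly supported law, \cite[Theorem 1]{FG} bounds the expected squared $W_2$ distance between the empirical measure and the law. The bound is $CN^{-1/2}$ in $\R^2$ and $CN^{-1/2}\log(1+N)$ in $\R^4$. Hence $\mathbf E\,d_N(0)^2\le CN^{-1/2}$. As $u$ is Lipschitz, the phase-space distance in the statement is at most $Cd_N(t)$, and \eqref{main} applies. The first marginal is $\mathbf Ef_N^t$, and $W_2^2$ is convex.
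\end{proof}

\begin{proof}[Proof of Theorem \ref{thV}]
Step 1 \emph{[trajectories, Section \ref{secV}]}. Lemma \ref{good} gives an event of probability at least $1-CN^{-a}$, on which Proposition \ref{boot} proves \eqref{kin}.

\smallskip
Step 2 \emph{[densities]}. The characteristic flow is Lipschitz, so \eqref{kin} gives
$$
\sup_{t\le T}W_2(f_N^t,f^t)\le N^{-\frac12+10a}+CW_2(f_N^0,f^{in}).
$$
By the bound of \cite{FG}, this is $O(N^{-1/5})$ in probability. Testing $\partial_th=\Delta h-\kappa h+g$ with $h$ gives $\int_0^T\|\nabla h\|_{L^2}^2\le\int_0^T\|g\|_{\dot H^{-1}}^2$. We conclude by Proposition \ref{coul}, \eqref{split} and Lemma \ref{moll}.
\end{proof}

\begin{Rmk}
Take $\tau=\kappa=0$, $\gamma=F=0$ and $\zeta$ radial. The pair force is then exactly $-\eta x/(2\pi|x|^2)$ for $|x|\ge2\e$. So the bound on $d_N$ in \eqref{main} holds for the \emph{unsoftened} planar gravitational problem until two bodies first come within distance $2\e$. In particular, if $d_N(0)\le N^{-b}$ for some $b>0$, the mean-field limit can fail on $[0,T]$ only if two bodies come within $\exp(-c\log^2N)$ of each other, for some $c>0$.
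\end{Rmk}

\begin{Rmk}
For $\tau=1$, a cell in uniform motion with velocity $v$ feels from its own trail a drag of order $\Lambda|v|/N$. Some lower bound on $\e$ should therefore be expected.
\end{Rmk}

\section{Technical preliminaries}\label{prel}

\subsection{Wasserstein distance and Coulomb energy}
Loeper \cite{Lo} proved that $\|\mu-\rho\|_{\dot H^{-1}}\le\sqrt M\,W_2(\mu,\rho)$ when \emph{both} densities are bounded by $M$. We show that in the plane one bound suffices, scale by scale. Heat kernel mollifications at all scales are also used, for first-order systems, in \cite{NS}.

\begin{Lem}\label{scale}
Let $\mu,\rho$ be probability measures on $\R^2$ with finite second moments, and assume $\rho\le M$. Then, with a universal constant,
$$
\|G_\sigma*(\mu-\rho)\|_{L^2}\le C\sqrt{M/\sigma}\;W_2(\mu,\rho)\qquad\text{for all }\sigma>0.
$$
\end{Lem}

\begin{proof}
Let $r=\sqrt\sigma$ and $W=W_2(\mu,\rho)$. Let $\pi(dx,dy)$ be an optimal coupling, with $x\sim\rho$ and $y\sim\mu$. Take $\theta$ with $\|\theta\|_{L^2}\le1$, and put $\phi=G_\sigma*\theta$ and $\Phi=G_{2\sigma}*|\theta|$. Then $\|\Phi\|_{L^2}\le1$, and a comparison of the Gaussian kernels gives
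\begin{equation}\label{har}
|\phi(y)|+r|\nabla\phi(y)|\le C\Phi(x)\qquad\text{if }|x-y|\le2r .
\end{equation}
We bound $\int(\phi(y)-\phi(x))\,d\pi$. By \eqref{har},
$$
|\phi(y)-\phi(x)|\le\frac Cr|x-y|\,\Phi(x)+|\phi(y)|\mathbf 1_{|x-y|>r}.
$$
By the Cauchy--Schwarz inequality and $\rho\le M$, the first term has integral at most $C\sqrt M\,W/r$.

For the second term, tile the plane by squares $q$ of side $r$, and set
$$
m_q=\pi(y\in q,\ |x-y|>r),\qquad c_q=\int_{y\in q}|x-y|^2d\pi .
$$
For every $R>0$ we have
$$
m_q\le 9MR^2+c_q/R^2 .
$$
For $R\le r$ this is Chebyshev's inequality. For $R>r$, the points $x$ within distance $R$ of $q$ lie in a square of side $3R$, and Chebyshev's inequality bounds the rest. Optimizing in $R$ gives $m_q\le6\sqrt{Mc_q}$.

By \eqref{har}, $\sup_q|\phi|^2\le Cr^{-2}\int_q\Phi^2$. Since $\sum_qc_q=W^2$, we obtain
$$
\sum_qm_q\sup_q|\phi|\le6\sqrt M\,W\Big(\sum_q\sup_q|\phi|^2\Big)^{1/2}\le C\sqrt M\,W/r .\qedhere
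$$
\end{proof}

\begin{Prop}\label{coul}
Under the same assumptions, with $W=W_2(\mu,\rho)$ and $C=C(M,\zeta)$,
$$
\e\|\zeta_\e*\mu\|_{L^2}\le C(\e+W),\qquad
\|\zeta_\e*(\mu-\rho)\|^2_{\dot H^{-1}}\le C(\Lambda W^2+\e^2).
$$
\end{Prop}

\begin{proof}
We have $\zeta_\e\le CG_{\e^2}$ and $\|\rho\|_{L^2}\le\sqrt M$, so the first bound follows from Lemma \ref{scale}. For the second, let $g=\zeta_\e*(\mu-\rho)$ and write
$$
\|g\|_{\dot H^{-1}}^2=2\int_0^\infty\|G_\sigma*g\|_{L^2}^2\,d\sigma .
$$
The range $\sigma\le\e^2$ contributes at most $2\e^2\|g\|_{L^2}^2\le C(\e^2+W^2)$. By Lemma \ref{scale}, the range $\e^2\le\sigma\le1$ contributes at most $C\Lambda W^2$. For $\sigma\ge1$ we use $\|G_\sigma*(\mu-\rho)\|_{L^2}\le W\|\nabla G_\sigma\|_{L^2}\le CW/\sigma$.
\end{proof}

The factor $\Lambda$ cannot be removed, as one sees by taking for $\mu$ a Dirac mass.

\subsection{The diffusion term}

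\begin{Lem}\label{moll}
If the $\rho^t$ are uniformly bounded probability densities, then for $p=2,\infty$ and $t\le T$,
$$
\|\nabla\cS[\chi_\e*\rho-\rho]^t\|_{L^p}\le C\e\Lambda .
$$
\end{Lem}

\begin{proof}
For both values of $\tau$, this gradient is an integral over $\sigma>0$ of convolutions of $\rho$ with $e^{-\kappa\sigma}(\chi_\e*\nabla G_\sigma-\nabla G_\sigma)$. For $\sigma\le1$, this kernel has $L^1$ norm at most $C\min(\sigma^{-1/2},\e/\sigma)$. For $\sigma\ge1$, it has $L^p$ norm at most $C\e\sigma^{-3/2}$. Apply Young's inequality and integrate in $\sigma$.
\end{proof}

For $\tau=1$, set $\Gamma_\sigma=e^{-\kappa\sigma}G_\sigma*\chi_\e$ and $U^t=\int_0^t\Gamma_\sigma\,d\sigma$. A cell that has followed the path $y$ creates at the point $x$ the gradient $N^{-1}k^t[x,y]$, where
$$
k^t[x,y]=\int_0^t\nabla\Gamma_{t-s}(x-y(s))\,ds .
$$

\begin{Lem}\label{kern}
Let $t\le T$, let $y,y'$ be paths with speed at most $V$, and let $r=|x-y(t)|$. The following hold with constants depending only on $V,T,\zeta$.
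\begin{enumerate}
\item[(i)] $|k^t[x,y]|\le C/(r+\e)$.
\item[(ii)] If $|x-x'|\le d$, $\sup_{[0,t]}|y-y'|\le d$ and $r\ge4d$, then $|k^t[x,y]-k^t[x',y']|\le Cd/r^2$.
\item[(iii)] $|k^t[x,y]-\nabla U^t(x-y(t))|\le C\Lambda$. Moreover $U^t$ is even, nondecreasing in $t$, and $0\le U^t\le C\Lambda$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $m=0,1,2$ we have
\begin{equation}\label{Gam}
|\nabla^m\Gamma_\sigma(x)|\le C(\sigma+\e^2+|x|^2)^{-1-m/2}.
\end{equation}
To see this, put the derivatives on $\chi_\e$ when $\sigma\le\e^2$ and $|x|\le4\e$, and on $G_\sigma$ otherwise.

With $\sigma=t-s$ we have $r^2\le2|x-y(s)|^2+2V^2T\sigma$. Hence $\sigma+|x-y(s)|^2\ge c(\sigma+r^2)$, and integrating \eqref{Gam} with $m=1$ gives (i).

For (ii), interpolate linearly between $(x,y)$ and $(x',y')$. The interpolated paths have speed at most $V$, and at time $t$ they are at distance at least $r/2$ from the interpolated point. The difference is thus at most $Cd\int_0^\infty(\sigma+r^2)^{-2}d\sigma$.

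The difference in (iii) is at most $CV\int_0^T\sigma(\sigma+\e^2)^{-2}d\sigma\le C\Lambda$. Finally, $\Gamma_\sigma$ is even and nonnegative, and \eqref{Gam} with $m=0$ bounds $U^t$.
\end{proof}

\section{From particles to Euler}\label{secE}

We now compute the evolution of the energy \eqref{defE}. For $\tau=0$ it is a smoothed version of the modulated energy of \cite{Se}, with the opposite sign of the interaction.

\begin{Prop}\label{energy}
In the setting of Theorem \ref{thE},
$$
\dot\cE\le C\big(\cK+\|h\|_*^2+W^2+\e^2\Lambda^2\big).
$$
\end{Prop}

\begin{proof}
The function $g$ is $C^1$ in time. In space it is smooth, compactly supported and of mean zero. Hence $h$ is smooth in space and decays enough for the integrations by parts below. In the least favourable case $\tau=\kappa=0$, both $h$ and $\partial_th$ are $O(|x|^{-1})$, with gradients $O(|x|^{-2})$. Put $\nu=\mu-\rho$ and $H=\zeta_\e*h$.

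\smallskip
\emph{The kinetic energy.} Subtract the velocity equation of $(E)$, evaluated at $x_i$, from that of $(P)$. By \eqref{split},
$$
\dot w_i=\eta\nabla H(x_i)+r_i,
$$
where $r_i$ is the sum of four terms.
\begin{itemize}
\item The term $-w_i\cdot\nabla u(x_i)$ is bounded by $C|w_i|$.
\item The term $F(x_i,v_i)-F(x_i,u(x_i))$ is bounded by $C|w_i|$.
\item The term $\eta\nabla\cS[\chi_\e*\rho-\rho](x_i)$ is bounded by $C\e\Lambda$, by Lemma \ref{moll}.
\item The last term is the difference of the alignment forces. Replacing $v_i-v_j$ by $u(x_i)-u(x_j)$ in $(P)$ costs at most $L(|w_i|+\sqrt\cK)$. What remains is the integral against $\nu$ of $y\mapsto\gamma(x_i-y,u(x_i)-u(y))$. This function is $C$-Lipschitz by \eqref{gam}, so the integral is bounded by $CW$.
\end{itemize}
Consequently,
\begin{equation}\label{dK}
\tfrac12\dot\cK\le\frac\eta N\sum_iw_i\cdot\nabla H(x_i)+C(\cK+W^2+\e^2\Lambda^2).
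\end{equation}

\smallskip
\emph{The work of the chemical.} Since $\zeta$ is even, $\langle h,g\rangle=\langle H,\nu\rangle$. Using $\dot x_i=u(x_i)+w_i$ and the continuity equation, we get
$$
\frac d{dt}\langle h,g\rangle=\langle\partial_th,g\rangle+\langle u\cdot\nabla H,\nu\rangle+\frac1N\sum_iw_i\cdot\nabla H(x_i).
$$
The equation $g=\tau\partial_th-\Delta h+\kappa h$ gives
$$
\langle\partial_th,g\rangle=\tau\|\partial_th\|_{L^2}^2+\frac12\frac d{dt}\|h\|_*^2 .
$$
Inserting these two identities in \eqref{dK}, we find
\begin{equation}\label{dE}
\dot\cE\le-\eta\tau\|\partial_th\|_{L^2}^2-\eta\langle u\cdot\nabla H,\nu\rangle+C(\cK+W^2+\e^2\Lambda^2).
\end{equation}

\smallskip
\emph{The transport term.} We have $u\cdot\nabla H=\zeta_\e*(u\cdot\nabla h)+R$, where
$$
R(x)=\int\zeta_\e(x-y)\big(u(x)-u(y)\big)\cdot\nabla h(y)\,dy,\qquad |R|\le C\e\,\zeta_\e*|\nabla h| .
$$
By the first bound of Proposition \ref{coul},
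$$
|\langle R,\nu\rangle|\le C\e\|\nabla h\|_{L^2}\|\zeta_\e*(\mu+\rho)\|_{L^2}\le C\|h\|_*(\e+W).
$$
The other part of $\langle u\cdot\nabla H,\nu\rangle$ is
$$
\langle u\cdot\nabla h,g\rangle=\tau\langle u\cdot\nabla h,\partial_th\rangle+\int(\nabla h\otimes\nabla h):\nabla u-\frac12\int\big(|\nabla h|^2+\kappa h^2\big)\Div u .
$$
Its absolute value is at most $\tau\|\partial_th\|_{L^2}^2+C\|h\|_*^2$. The first of these terms is absorbed by the dissipation in \eqref{dE}, and the proposition follows.
\end{proof}

\section{From particles to Vlasov}\label{secV}

We work under the assumptions of Theorem \ref{thV}, with $N$ large. Note that $\Lambda\ge\frac12\log N$. As in \cite{LP,Gr,FP}, we compare the cells with the characteristics and treat encounters at small relative velocity separately. We show that slow encounters involve only isolated pairs, which we control by their energy. Lemma \ref{kern} takes care of the memory.

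We use four scales:
$$
\delta=N^{-\frac12+a},\qquad r_1=N^a\delta,\qquad \delta'=N^{-\frac12+9a},\qquad r_2=N^a\delta' .
$$
Write $z_{ij}=z_i-z_j$, and similarly for positions, velocities and characteristics. The $\bar z_i$ stay in a fixed ball, on which the vector field of $(V)$ is Lipschitz. Hence
\begin{equation}\label{bilip}
|\dot{\bar z}_{ij}|\le C|\bar z_{ij}|,\qquad C^{-1}|z_{ij}(0)|\le|\bar z_{ij}(t)|\le C|z_{ij}(0)| .
\end{equation}
Two distinct cells are called \emph{partners} if $|z_{ij}(0)|\le r_1$. Set
$$
k_{ij}=k^t[x_i(t),x_j],\qquad \bar k_{ij}=k^t[\bar x_i(t),\bar x_j]\,\mathbf 1_{|\bar x_{ij}(t)|>\delta},
$$
$$
S_i=\frac1N\sum_j\big(\gamma(\bar z_{ij})+\eta\bar k_{ij}\big)-\gamma*f^t(\bar z_i)-\eta\nabla\cS[\rho]^t(\bar x_i).
$$

\begin{Lem}\label{good}
With probability at least $1-CN^{-a}$, the following hold.
\begin{enumerate}
\item[(a)] No $z_i(0)$ has two other $z_j(0)$ within distance $r_2$, and at most $N^{9a}$ cells have a partner.
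\item[(b)] For all $i$, $t\le T$ and $r\ge\delta$, we have $\#\{j:|\bar x_{ij}(t)|\le r\}\le CNr^2$.
\item[(c)] For all $i$, we have $\int_0^T|S_i|\,dt\le C\delta$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Since $f^{in}$ is bounded, the first property fails with probability at most $CN^3r_2^8=CN^{-1+80a}\le CN^{-a}$. The expected number of cells with a partner is at most $CN^2r_1^4=CN^{8a}$, and Markov's inequality applies.

(b) Given $z_i(0)$, the number of such $j\ne i$ is binomial with mean at most $CNr^2$, and $Nr^2\ge N^{2a}$. By Chernoff's inequality, the bound fails with probability at most $e^{-cN^{2a}}$ for given $i,t,r$. Take a union over $i$, over dyadic $r/\delta$ with $r\le1$, and over a time grid of step $\delta$. The speeds are bounded, so the estimate extends to all $t$ and $r$ with a larger constant.

(c) Given $z_i(0)$, the summands in $S_i$ with $j\ne i$ are independent and identically distributed. By Lemma \ref{kern}(i) and the bound on $\rho$, they are bounded by $C/\delta$ and have second moment at most $C\log N$.

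Without the indicator function, $\bar k_{ij}$ would have conditional mean $\nabla\cS[\chi_\e*\rho]^t(\bar x_i)$. The indicator changes this by at most $C\int_{|x|\le\delta}|x|^{-1}dx\le C\delta$. By Lemma \ref{moll}, the conditional mean of $S_i$ is therefore $O(\delta+\e\Lambda+1/N)=O(\delta)$.

Rosenthal's inequality with $p=3/a$ bounds the $L^p$ norm of the centred part by
$$
C_p\big(N^{-1/2}\sqrt{\log N}+N^{1/p}(N\delta)^{-1}\big)\le C_pN^{-1/2}\sqrt{\log N}.
$$
Integrate in time by Minkowski's inequality and apply Markov's inequality. The bound in (c) then fails with probability at most $N^{-2}$ for each $i$.
\end{proof}

From now on we assume (a)--(c). By (a), a cell has at most one partner.

Let $A\ge T$ be a large constant, and put $n=\lceil A\sqrt\Lambda\rceil$ and $\lambda=n/T$. The constants $C$ below do not depend on $A$. Since $\sqrt\Lambda=o(\log N)$, we have $\lambda6^n\le N^{a/2}$ for large $N$.

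For $0\le m<n$, let $I_m=[m/\lambda,(m+1)/\lambda]$. On $I_m$ we give cell $i$ the tolerance
$$
d_i=6^m\delta\ \text{ if it has no partner},\qquad d_i=6^m\delta'\ \text{ if it has one}.
$$

\begin{Prop}\label{boot}
If $A$ is large enough, then for each $m<n$,
\begin{equation}\label{B}
|x_i-\bar x_i|\le d_i,\qquad|v_i-\bar v_i|\le\lambda d_i\qquad\text{for all }i
\end{equation}
on $[0,(m+1)/\lambda]$. In particular \eqref{kin} holds.
\end{Prop}

We argue by induction on $m$. Write $I=I_m$. Up to time $m/\lambda$, \eqref{B} holds with $d_i/6$ in place of $d_i$; for $m=0$ this is trivial. Let $I'=[m/\lambda,t_*]\subset I$ be an interval on which \eqref{B} holds. By continuity, it suffices to improve \eqref{B} strictly on $I'$. All speeds are bounded by a fixed constant up to time $t_*$, so Lemma \ref{kern} applies.

\begin{Lem}\label{pass}
If $i\neq j$ are not partners and $d=\max(d_i,d_j)$, then
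$$
\int_{I'}|k_{ij}-\bar k_{ij}|\,dt\le C\int_I\Big(\frac d{|\bar x_{ij}|^2+d^2}+\frac\Lambda d\,\mathbf 1_{|\bar x_{ij}|\le5d}\Big)dt .
$$
\end{Lem}

\begin{proof}
At times when $|\bar x_{ij}|>4d$, Lemma \ref{kern}(ii) gives the first term. At the other times $|x_{ij}|\le6d\le1$, and Lemma \ref{kern}(i) gives
\begin{equation}\label{near}
|k_{ij}-\bar k_{ij}|\le\frac C{|x_{ij}|+\e}+\frac C{|\bar x_{ij}|+\e}.
\end{equation}
Suppose that $s\in I'$ is such a time, and put $b=|\bar v_{ij}(s)|$.

If neither cell has a partner, then $|z_{ij}(0)|>r_1$. Otherwise $|z_{ij}(0)|>r_2$, by (a). In both cases $|z_{ij}(0)|\ge N^{a/2}\lambda d$. By \eqref{bilip}, it follows that $b\ge c|z_{ij}(0)|\ge8\lambda d$.

On $I$ we have $|\bar v_{ij}-\bar v_{ij}(s)|\le Cb/\lambda\le b/4$, because $\lambda\to\infty$. On $I'$ we also have $|v_{ij}-\bar v_{ij}|\le2\lambda d\le b/4$. So the components of $x_{ij}$ and $\bar x_{ij}$ along $\bar v_{ij}(s)$ increase at speed at least $b/2$ on $I'$. The total contribution of \eqref{near} is thus at most
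$$
\frac Cb\int_{-1}^1\frac{d\ell}{|\ell|+\e}\le \frac{C\Lambda}b .
$$
On the other hand, $|\bar v_{ij}|\le2b$ on $I$, and $d/(2b)\le|I|/16$. Hence $|\bar x_{ij}|\le5d$ on a subinterval of $I$ of length $d/(2b)$. This gives $1/b\le(2/d)\int_I\mathbf 1_{|\bar x_{ij}|\le5d}\,dt$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boot}]
Let $P_i=\frac\eta N\nabla U^t(x_{ii'})$ if $i$ has a partner $i'$, and $P_i=0$ otherwise. We claim that
\begin{equation}\label{rest}
\frac d{dt}(v_i-\bar v_i)=P_i+R_i,\qquad\int_{I'}|R_i|\,dt\le C\Big(1+\frac\Lambda\lambda\Big)d_i .
\end{equation}
The left-hand side equals
$$
S_i+B_i+\frac\eta N\sum_j(k_{ij}-\bar k_{ij}).
$$
Here $B_i$ collects the differences, between cells and characteristics, of the empirical alignment force, of $F$, and of $\eta e^{-\kappa t}G_t*\nabla\varphi^{in}$. These forces are Lipschitz on bounded sets, and $\frac1N\sum_jd_j\le2d_i$ by (a). So $|B_i|\le C\lambda d_i$ and $\int_{I'}|B_i|\le Cd_i$. The term $S_i$ is bounded by (c). We split the sum over $j$ into three parts.

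\begin{itemize}
\item Let $j=i$ or $j=i'$. We use Lemma \ref{kern}(iii), $\nabla U^t(0)=0$ and $|\bar k_{ij}|\le C/\delta$. These terms equal $P_i$ up to an error $C(\Lambda+\delta^{-1})/N\le C\delta$.
\item For the other $j$ with $d_j\le d_i$, we apply Lemma \ref{pass} with $d=d_i$. By (b) and a dyadic decomposition,
$$
\frac1N\sum_j\frac1{|\bar x_{ij}|^2+d_i^2}\le C\log N\le C\Lambda,\qquad\frac1N\sum_j\mathbf 1_{|\bar x_{ij}|\le5d_i}\le Cd_i^2 .
$$
These $j$ contribute at most $C\Lambda d_i/\lambda$ to the integral.
\item At most $N^{9a}$ indices have $d_j>d_i$, and for them $d_j\ge\delta'$. By Lemma \ref{pass}, they contribute at most
$$
\frac{CN^{9a}\Lambda}{N\delta'\lambda}=\frac{C\Lambda N^{-1/2}}\lambda\le \frac{C\Lambda d_i}\lambda .
$$
\end{itemize}
This proves \eqref{rest}. We deduce that, on $I'$,
\begin{equation}\label{vel}
|v_i-\bar v_i|\le\tfrac13\lambda d_i+C(1+\Lambda/\lambda)d_i .
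\end{equation}

For a cell without a partner, \eqref{vel} is immediate. Let $i,i'$ be partners, so that $d_i=d_{i'}$. As $U^t$ is even, $P_i+P_{i'}=0$. Hence $(v_i-\bar v_i)+(v_{i'}-\bar v_{i'})$ is bounded by the right-hand side of \eqref{vel}.

The relative position $y=x_{ii'}$ solves
$$
\ddot y=\frac{2\eta}N\nabla U^t(y)+\widetilde R,\qquad\widetilde R=R_i-R_{i'}+\dot{\bar v}_{ii'} ,
$$
and $|\bar v_{ii'}|+|\dot{\bar v}_{ii'}|\le Cr_1\le Cd_i$ by \eqref{bilip}. Choose $C_1$ with $C_1\Lambda>\sup U^t$, and set
$$
e=\tfrac12|\dot y|^2+\frac{2\eta}N\big(C_1\Lambda-U^t(y)\big)>\tfrac12|\dot y|^2 .
$$
Since $\partial_tU^t\ge0$, we have $\dot e\le\dot y\cdot\widetilde R\le\sqrt{2e}\,|\widetilde R|$. Therefore, on $I'$,
$$
|\dot y|\le|\dot y(m/\lambda)|+C\sqrt{\Lambda/N}+\int_{I'}|\widetilde R|\,dt .
$$
Here $|\dot y(m/\lambda)|\le\frac13\lambda d_i+Cd_i$ and $\sqrt{\Lambda/N}\le d_i$. So the difference $(v_i-\bar v_i)-(v_{i'}-\bar v_{i'})$ is also bounded by the right-hand side of \eqref{vel}. Taking the half-sum gives \eqref{vel} for partners.

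Now choose $A$ so large that $C(1/\lambda+\Lambda/\lambda^2)\le C(T/A+T^2/A^2)\le\frac13$. Then, on $I'$,
$$
|v_i-\bar v_i|\le\tfrac23\lambda d_i,\qquad|x_i-\bar x_i|\le\tfrac16d_i+\tfrac23d_i<d_i .
$$
This improves \eqref{B} strictly and completes the induction. Finally, $|z_i-\bar z_i|\le2\lambda6^n\delta'\le N^{-\frac12+10a}$ on $[0,T]$, which is \eqref{kin}.
\end{proof}

\end{document}
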